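\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcounter{exple}
\newenvironment{example}{\bigskip\refstepcounter{exple}\small\noindent
{\bf Example \arabic{exple}\quad}}{\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\upd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\ }

\begin{document}

\title{Which Noether symmetries survive discretization?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a system of partial differential equations scatters small-amplitude waves, then
no finite difference approximation on a uniform grid has a symmetry that approximates translation
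in a discretized direction. The stencil may have any finite size and may grow as the grid is
refined; the discrete symmetry may be nonlinear. So Noether's Theorem cannot supply a variational
scheme for such a system with exact conservation of momentum, angular momentum or, if time is
discretized, energy. Among analytic semilinear wave equations in two or more space dimensions,
only the linear ones escape. In one dimension, with nonzero mass, the only other candidates are
the sine-Gordon, sinh-Gordon and Tzitz\'eica equations. The obstruction extends to symmetries that
depend on functions. In particular, no variational scheme of this type for the shallow water
equations retains the particle relabelling symmetries that give conservation of potential
vorticity.

\medskip\noindent\textbf{Keywords:} conservation laws, variational integrators, difference
equations, potential vorticity
\end{abstract}

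\section{Introduction}

Noether's theorems hold for difference equations. A symmetry of a finite difference Lagrangian
gives a conservation law (see Dorodnitsyn, 2001), and Hydon \& Mansfield (2011) showed that
symmetries which depend on free or constrained functions give identities or families of
conservation laws, just as they do in the continuum. These results take effect only when a scheme
with the required symmetry has been found. For symmetries that act on the dependent variables
alone, this is often possible; the gauge-invariant scheme of Christiansen \& Halvorsen (2011) is an
example. However, energy, momentum, angular momentum and potential vorticity all come from
symmetries that move the independent variables. Can a scheme retain these?

It is not enough to observe that a small translation does not preserve the grid, because a symmetry
need not be geometric. The lattice of Ablowitz \& Ladik (1976),
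\[
\mathrm{i}\dot u_n+\frac{u_{n+1}-2u_n+u_{n-1}}{h^2}+|u_n|^2(u_{n+1}+u_{n-1})=0,
\]
is a variational approximation to the cubic Schr\"odinger equation. It has an exact variational
symmetry with characteristic $(1+h^2|u_n|^2)(u_{n+1}-u_{n-1})/2h$, which tends to $u_{,x}$.
Any general negative answer must allow for nonlinear symmetries of this kind, and must explain why
this example is exceptional.

Several partial answers are known. Ge \& Marsden (1988) proved that a symplectic time-stepping
method which conserves energy is a reparametrization of the exact flow, provided that there are no
other first integrals. Dmitriev, Kevrekidis \& Yoshikawa (2006) showed that standard
nearest-neighbour discretizations of Klein--Gordon equations cannot conserve both energy and
momentum. Kato, Sakamoto \& So (2008) proved that no local difference operator obeys the Leibniz
rule for a nontrivial local product, and Bergner (2010) drew consequences for lattice
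supersymmetry. These results do not cover an arbitrary scheme with an arbitrary nonlinear symmetry.

The question is particularly pressing in geophysical fluid dynamics. Potential vorticity is
conserved because Salmon's (1983) Lagrangian is invariant under particle relabelling. This is the
main example of a constrained symmetry in Hydon \& Mansfield (2011), and it has no discrete
counterpart there. Dixon \& Ringler (2008) note that their variational scheme lacks the symmetry,
and Mansfield (2023) studies discrete analogues of potential vorticity for variational shallow water
systems.

We do three things in this paper. We show that a single nonzero scattering amplitude of the
differential equation prevents every finite difference scheme from having a translational symmetry
in a discretized direction. Next, we identify the semilinear wave equations that can avoid this
obstruction. Lastly, we treat symmetries that depend on functions. Gauge invariance does not remove
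the obstruction, and particle relabelling falls under it.

The proof draws on earlier ideas. The principle that an extra symmetry is incompatible with
scattering is due to Coleman \& Mandula (1967); see Parke (1980) for one space dimension and
Zakharov \& Schulman (1988) for classical waves. Spohn (2006) determined the collision invariants
for phonons. The fact that a wavenumber is a logarithm of a shift also underlies the theorem of Kato
\textit{et al.}\ (2008). What is new is that the scattering argument can be transferred from the
differential equation to \textit{every} convergent scheme, even when the scheme splits a multiple
branch of the dispersion relation, and that it then determines the discrete symmetry exactly enough
to give a contradiction.

\section{Schemes and their symmetries}\label{sec:schemes}

We use independent variables $x=(x^1,\dots,x^d)$, which include time if it is present, and dependent
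variables $u=(u^1,\dots,u^N)$. Let $E(u)=0$ be a system of $N$ smooth differential equations that do
not involve $x$ explicitly and have the solution $u=0$.

Some or all of the directions are \textit{discretized}. In each of these there is a step $h_j>0$ and
a shift $S_j:x^j\mapsto x^j+h_j$. The other directions remain continuous. A \textit{local function}
is a smooth function, defined near $u=0$, of finitely many shifts of $u$ and their derivatives in the
continuous directions. It does not involve $x$ explicitly unless we say so.

We use parameters $\eps_i$ that commute and satisfy $\eps_i^2=0$. A local function $H$ can be
evaluated on $u=\sum_{i=1}^r\eps_iv_ie^{k_i\cdot x}$, where $v_i\in\C^N$ and $k_i\in\C^d$, by means
of its Taylor polynomial. The coefficient of $\eps_1\cdots\eps_r$ has the form
\[
H_r(k_1,\dots,k_r)(v_1,\dots,v_r)\,e^{(k_1+\dots+k_r)\cdot x},
\]
and we call the entire functions $H_r$ the \textit{symbols} of $H$. In particular, the linear symbol
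$H_1(k)$ is a Laurent polynomial in the variables
\[
z_j=e^{h_jk_j}\qquad(j\text{ discretized})
\]
and a polynomial in the remaining components of $k$.

A \textit{scheme} for $E=0$ is a sequence of systems $E^h(u)=0$, along which all steps tend to zero.
Each system consists of $N$ local functions with $E^h(0)=0$, and each symbol $E^h_r$ is required to
converge to $E_r$, locally uniformly. This holds whenever $E^h$ is a smooth function of the steps and
of finitely many difference quotients that reduces to $E$ at $h=0$. The definition allows implicit,
multistep and staggered methods. It does not bound the stencil, nor does it require regular
dependence on $h$. A scheme is \textit{variational} if each $E^h$ is the Euler--Lagrange expression
of a local Lagrangian.

A local function $Q=(Q^1,\dots,Q^N)$ is (the characteristic of) a \textit{symmetry} of $E^h$ if
$(E^h)'Q$ is a linear combination, with local coefficients, of shifts and derivatives of $E^h$. Here
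the prime denotes the Fr\'echet derivative. So $Q(u)$ solves the linearized equations whenever $u$
is a solution. If a variational scheme has a conservation law with characteristic $Q$,
\begin{equation}\label{claw}
Q\cdot E^h=\operatorname{Div}P,
\end{equation}
then applying the Euler operator gives $(E^h)'Q=-(Q')^\dagger E^h$, so $Q$ is a symmetry. This is one
half of Noether's Theorem (Olver, 1993; Hydon \& Mansfield, 2011).

We say that a scheme \textit{preserves translation along} $a\in\R^d$ if it has symmetries $Q^h$ with
\[
Q^h(0)=0,\qquad Q^h_1(k)\to(a\cdot k)\,\mathrm{Id}\quad\text{locally uniformly}.
\]
Nothing is assumed about the nonlinear terms of $Q^h$. The first condition says that the constant
state stays fixed. It holds automatically for small $h$ if $E_1(0)$ is invertible. If the scheme is
invariant under the addition of constants to $u$, it can be arranged by subtracting $Q^h(0)$. A
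variational scheme with a law (\ref{claw}) whose characteristic approximates that of momentum or
energy, and vanishes at $u=0$, preserves the corresponding translation.

\section{Resonant interactions}\label{sec:res}

A wave vector $k\in\C^d$ is \textit{characteristic} if $\det E_1(k)=0$. It is \textit{regular}, of
multiplicity $m$, if the nearby characteristic vectors form a smooth hypersurface along which
$\det E_1$ vanishes to order exactly $m$ and $\ker E_1$ has dimension $m$. We call this hypersurface
a \textit{sheet}.

Let $n\geq4$. Suppose that $k_1,\dots,k_{n-1}$ and their sum $k_n$ are regular, with sheets
$\Sigma_1,\dots,\Sigma_n$. For $I\subset\{1,\dots,n-1\}$, write $k_I=\sum_{i\in I}k_i$ and
$\eps_I=\prod_{i\in I}\eps_i$. The configuration is \textit{admissible} if:
\begin{itemize}
\item[(A1)] $k_I$ is not characteristic when $2\leq|I|\leq n-2$;
\item[(A2)] no two of the normals to $\Sigma_i$ at $k_i$ are parallel and, if $n=4$, the normals
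span at least three dimensions;
\item[(A3)] at least one of the sheets is not contained in an affine hyperplane.
\end{itemize}
Given $v_i\in\ker E_1(k_i)$ for $i<n$, look for a solution
\begin{equation}\label{multi}
u=\sum_{I\neq\emptyset}\eps_IU_Ie^{k_I\cdot x},\qquad U_{\{i\}}=v_i.
\end{equation}
(Rosly \& Selivanov (1997) used such expansions to compute amplitudes.) The coefficient of $\eps_I$
in $E(u)=0$ is an equation $E_1(k_I)U_I+A_I=0$, where $A_I$ depends on those $U_J$ with
$J\subsetneq I$. By (A1), these equations determine every $U_I$ except the last, for which
$I=\{1,\dots,n-1\}$.

We say that the system $E=0$ \textit{scatters} if, for some admissible configuration and some choice
of the $v_i$, the last equation has no solution. In physical terms, some tree-level amplitude is
nonzero. This is a condition on a finite Taylor polynomial of the differential equation.

We need three lemmas. The first is a local form of the classical theorem on collision invariants.

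\begin{lemma}\label{lem:add}
Let $\Sigma_1,\dots,\Sigma_n$ be germs of smooth complex hypersurfaces that satisfy {\rm(A2)}, at
points with $k_n=k_1+\dots+k_{n-1}$. Let $\lambda_i$ be holomorphic on $\Sigma_i$, and suppose that
$\lambda_n=\lambda_1+\dots+\lambda_{n-1}$ on
\[
R=\{(k_1,\dots,k_n):\ k_i\in\Sigma_i,\ k_n=k_1+\dots+k_{n-1}\}.
\]
Then $\lambda_i(k)=c\cdot k+b_i$ for some constants $c\in\C^d$ and $b_i\in\C$.
\end{lemma}

\begin{proof}
Reverse the signs of $k_n$ and $\lambda_n$, so that both sums are zero. Let $T_i$ be the tangent
space to $\Sigma_i$. Any two of the $T_i$ span $\C^d$. So $R$ is smooth, $TR$ is the kernel of the
addition map $\bigoplus T_i\to\C^d$, and $TR$ projects onto each $T_i$. As $\sum\upd\lambda_i$
vanishes on $TR$, at each point of $R$ there is a unique covector $c$ such that
$\upd\lambda_i=c|_{T_i}$ for all $i$. This covector is determined by any two of the points
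$k_i$. Therefore $\upd c$ vanishes on every vector in $TR$ that has two zero components.

These vectors span $TR$. To see this, suppose that $(\alpha_1,\dots,\alpha_n)\in\bigoplus T_i^*$
annihilates them. The extensions of $\alpha_i$ to $\C^d$ form an affine line $\ell_i$, parallel to
the normal to $\Sigma_i$. The supposition means that any $n-2$ of these lines have a common point. No
two are parallel, so if $n\geq5$ they are all concurrent. If $n=4$, they meet in pairs, so they are
concurrent or coplanar, and (A2) excludes the second case. A common point is a single covector that
restricts to every $\alpha_i$, and so $(\alpha_1,\dots,\alpha_n)$ annihilates $TR$.

Thus $c$ is constant, and $\lambda_i-c\cdot k$ is constant on $\Sigma_i$.
\end{proof}

The other two lemmas are standard in substance. For the facts about analytic sets that we use, see
Chirka (1989).

\begin{lemma}\label{lem:log}
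Let $\mu$ and $z_j\neq0$ be rational functions on an irreducible complex variety, and suppose that
$\upd\mu=\sum_j\gamma_j\,\upd z_j/z_j$, with constants $\gamma_j$ that are not all zero. Then some
monomial $\prod z_j^{m_j}$, with integer exponents that are not all zero, is constant.
\end{lemma}

\begin{proof}
Pass to a normal projective model. An exact form has no residues, so
$\sum_j\gamma_j\operatorname{ord}_Dz_j=0$ for every prime divisor $D$. This linear system for the
$\gamma_j$ has integer coefficients, so it has a nonzero integer solution $(m_j)$. The corresponding
monomial has no zeros or poles.
\end{proof}

\begin{lemma}\label{lem:tan}
Let $Y\subset\C^r$ be a ball, and let $w$ be a vector-valued holomorphic function on a finite
branched covering of $Y$, with $|w|\leq\delta$. Then $|\upd w|\leq C\delta$ on some open piece of one
sheet of the covering, where $C$ depends only on $Y$.
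\end{lemma}

\begin{proof}
Let $w_1,\dots,w_m$ be the branches of $w$. The function $\sum|w_a|^2$ is subharmonic on $Y$ and is
at most $m\delta^2$. Off the branch locus, its Laplacian is $4\sum|\upd w_a|^2$. For a fixed cut-off
function $\chi$, it follows that $4\int\chi\sum|\upd w_a|^2\leq m\delta^2\int|\Delta\chi|$. Divide
by $m$ and compare with the mean value.
\end{proof}

\section{The obstruction to discrete translations}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that the system $E=0$ scatters. Let $E^h$ be any scheme for it, and let $Q^h$ be symmetries
of $E^h$ such that
\[
Q^h(0)=0,\qquad Q_1^h(k)\to(a\cdot k)\,\mathrm{Id}+B\quad\text{locally uniformly},
\]
where $B$ is a constant matrix. Then $a^j=0$ for every discretized direction $j$. In particular, no
scheme preserves translation in a discretized direction.
\end{theorem}

\begin{proof}
Fix an admissible configuration at which scattering occurs; call it the \textit{base point}.
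Throughout, $h$ is small. We omit the superscript $h$ from $E$, $Q$ and the objects that are built
from them.

\step{Step 1: linear waves.}
Choose linear coordinates $k=(k',\sigma)$ such that the $\sigma$-axis is transverse to every
$\Sigma_i$, and let $(x',\tau)$ be the dual coordinates. Given an $N\times m$ matrix $V$ and a
$d$-tuple $K$ of commuting $m\times m$ matrices, the linear part of $E$ sends $Ve^{K\cdot x}$ to a
function $E_1[V,K]e^{K\cdot x}$. This defines $E_1[V,K]$, and $Q_1[V,K]$ is defined similarly.

Fix $i\leq n$, and let $m=m_i$ be the multiplicity of $k_i=(k_i',\sigma_i)$. Let the columns of $V^0$
be a basis for the kernel of the continuum symbol at $k_i$, and let $\pi$ be a left inverse of $V^0$.
Consider the equations
\[
E_1[V,(k'\,\mathrm{Id},\Omega)]=0,\qquad \pi V=\mathrm{Id},
\]
for $V$ and $\Omega$. In the continuum, their linearization at $(V^0,\sigma_i\mathrm{Id})$ is
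\[
(\delta V,\delta\Omega)\mapsto E_1(k_i)\,\delta V+\p_\sigma E_1(k_i)\,V^0\,\delta\Omega,
\qquad\pi\,\delta V=0.
\]
This map is invertible, because the order to which $\det E_1$ vanishes in $\sigma$ equals the
dimension of the kernel. By the implicit function theorem, the scheme has holomorphic solutions
$V_i(k')$ and $\Omega_i(k')$ on a ball $D_i$ about $k_i'$ that is independent of $h$. They converge
uniformly to the continuum solutions. The limit of $\Omega_i$ is scalar, and its graph is $\Sigma_i$.
Write $K_i=(k'\,\mathrm{Id},\Omega_i)$.

Take a small disc about $\sigma_i$ and shrink $D_i$ so that $\det E_1(k',\cdot)$ has exactly $m_i$
zeros in the disc, counted with multiplicity. Let $W_i(k')$ be the space of solutions of the linear
equations that have the form $e^{k'\cdot x'}\varphi(\tau)$, where $\varphi$ is an exponential
polynomial whose exponents lie in the disc. By the local Smith form of $E_1(k',\cdot)$, its dimension
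is $m_i$. So the columns of $V_ie^{K_i\cdot x}$ are a basis.

As $Q(0)=0$, the linear part of $Q$ maps $W_i(k')$ to itself. It also commutes with translations.
Hence
\[
Q_1[V_i,K_i]=V_i\Lambda_i,
\]
where $\Lambda_i(k')$ is holomorphic and commutes with $\Omega_i(k')$. Let $\Gamma_i$ be the set of
points $(k',\sigma,\lambda)$ such that $(\sigma,\lambda)$ is a joint eigenvalue of
$(\Omega_i(k'),\Lambda_i(k'))$. This is an analytic set, and it is an unbranched finite covering of
$D_i$ outside a proper analytic subset. Its projection to $k$-space tends to $\Sigma_i$ as $h\to0$.

\step{Step 2: the scheme scatters.}
Shrink $D_1,\dots,D_{n-1}$ so that sums of wave vectors stay in the neighbourhood chosen for $k_n$,
and so that (A1) persists. Let $D=D_1\times\dots\times D_{n-1}$. For $\theta_i\in\C^{m_i}$, put
$\theta_I=\bigotimes_{i\in I}\theta_i$. Let $K_I$, $\Omega_I$ and $\Lambda_I$ be the sums over
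$i\in I$ of $K_i$, $\Omega_i$ and $\Lambda_i$, each acting on its own tensor factor. In place of
(\ref{multi}), take
\begin{equation}\label{multi2}
u=\sum_{I\neq\emptyset}\eps_IU_Ie^{K_I\cdot x}\theta_I,\qquad U_{\{i\}}=V_i.
\end{equation}
The scheme becomes a sequence of equations
\begin{equation}\label{rec}
E_1[U_I,K_I]+A_I=0,
\end{equation}
where $A_I$ depends on those $U_J$ with $J\subsetneq I$. By triangularizing $\Omega_I$, we see that
the determinant of $U\mapsto E_1[U,K_I]$ is the product of $\det E_1(k_I',\sigma)$ over the
eigenvalues $\sigma$ of $\Omega_I$. So for $|I|\leq n-2$, the matrix $U_I$ is holomorphic on $D$ and
converges as $h\to0$.

Drop the subscript when $I=\{1,\dots,n-1\}$. Then $A$ is holomorphic and convergent, and $U$ is
meromorphic on $D$. The poles of $U$ lie in the set $Z$ where $\Omega$ and
$\Omega_n(k_1'+\dots+k_{n-1}')$ share an eigenvalue. By (A2), the continuum version of $Z$ is a
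smooth hypersurface through the base point.

Take a small complex disc in $D$, centred at the base point and transverse to this hypersurface. On
its boundary, $U$ converges uniformly. If $U$ were holomorphic on $D$ for arbitrarily small $h$, the
maximum principle would give convergence at the centre along a subsequence. The limit would solve the
last continuum equation, contrary to our hypothesis. The same argument applies to any smaller
neighbourhood of the base point. So $U$ has a polar hypersurface that passes within $o(1)$ of the base
point.

\step{Step 3: a sum rule.}
Off $Z$, the function (\ref{multi2}) solves the scheme. Therefore
\begin{equation}\label{Qu}
Q(u)=\sum_{I\neq\emptyset}\eps_I\big(Q_1[U_I,K_I]+G_I\big)e^{K_I\cdot x}\theta_I
\end{equation}
solves the linearized equations. Here $G_{\{i\}}=0$, and every $G_I$ is holomorphic on $D$, because
it involves only those $U_J$ with $J\subsetneq I$. Another solution of the linearized equations is
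obtained by differentiating (\ref{multi2}) along $\delta\theta_i=\Lambda_i\theta_i$. Its coefficients
are $U_I\Lambda_I$. The two solutions agree when $|I|=1$, and the operators in (\ref{rec}) are
invertible for $|I|\geq2$. By induction,
\begin{equation}\label{ward}
Q_1[U_I,K_I]+G_I=U_I\Lambda_I\qquad\text{for all }I.
\end{equation}

At a generic point of the polar hypersurface, let $\widetilde U\neq0$ be the leading Laurent
coefficient of $U$. Then (\ref{rec}) and (\ref{ward}) give
\[
E_1[\widetilde U,K]=0,\qquad Q_1[\widetilde U,K]=\widetilde U\Lambda.
\]
So $\theta\mapsto\widetilde Ue^{K\cdot x}\theta$ is a nonzero map into $W_n$ that intertwines
$(\Omega,\Lambda)$ with $(\Omega_n,\Lambda_n)$. These two commuting pairs therefore share a joint
eigenvalue. In other words, the polar hypersurface lies in the projection to $D$ of the analytic set
\[
\mathcal Y=\Big\{(k_i,\lambda_i)_{i\leq n}\in\prod_i\Gamma_i:\
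k_n=\sum_{i<n}k_i,\quad\lambda_n=\sum_{i<n}\lambda_i\Big\}.
\]

\step{Step 4: the eigenvalues are affine.}
Let $R$ be the manifold of Lemma \ref{lem:add} for the continuum sheets; its dimension is
$\dim D-1$. Choose coordinates $(\eta,w)$ on a product of balls about the base point in the space of
$(k_1,\dots,k_{n-1})$, such that $R=\{w=0\}$. Take the balls small enough that (A2) holds on the
closure of this part of $R$.

On the part of $\mathcal Y$ that lies over this neighbourhood, $w$ tends uniformly to zero. So the
projection of this part to the $\eta$-ball is proper, and hence finite. By Steps 2 and 3, it has a
component of dimension $\dim R$, which is a branched covering of the $\eta$-ball. Lemma
\ref{lem:tan} gives an open piece of this component whose image in $k$-space has tangent planes
within $o(1)$ of those of $R$.

As $TR$ projects onto each $T\Sigma_i$, this piece projects submersively to each $D_i$. We may
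therefore shrink it so that it avoids the branch loci of all the $\Gamma_i$. It then selects a smooth
branch of each $\Gamma_i$. The images of these branches in $k$-space are hypersurfaces whose tangent
planes are close to those of the $\Sigma_i$, so they satisfy (A2). Their resonance manifold has
dimension $\dim R$, so the sum rule holds on an open subset of it. Lemma \ref{lem:add} now gives
\begin{equation}\label{affine}
\lambda=c\cdot k+b_i
\end{equation}
on the selected branches, where $c$ and $b_i$ depend on $h$.

\step{Step 5: the eigenvalues are algebraic.}
Choose $i$ as in (A3), and let $\Gamma$ be the irreducible component of $\Gamma_i$ that contains the
selected branch. It covers $D_i$, and (\ref{affine}) holds throughout it. Fix $d+1$ affinely
independent points of $\Sigma_i$ over $D_i$. Each is a limit of projections of points of $\Gamma$.
So the projection of $\Gamma$ to $k$-space does not lie in a hyperplane.

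Now fix $h$, and use $z_j$ instead of $k_j$ as the coordinate in each discretized direction. The
condition that $E_1v=0$ and $Q_1v=\lambda v$ for some $v\neq0$ defines an algebraic set. This is
finite over the hypersurface $\det E_1=0$, so its dimension is at most $d-1$. Hence the selected
branch is an open piece of an irreducible algebraic variety, on which
\[
\upd\Big(\lambda-\sum_{j\text{ continuous}}c_jk_j\Big)
=\sum_{j\text{ discretized}}\frac{c_j}{h_j}\,\frac{\upd z_j}{z_j}.
\]
If the coefficients on the right were not all zero, Lemma \ref{lem:log} would make some
$\sum m_jh_jk_j$ constant on $\Gamma$. We have just excluded this. So $c_j=0$ in every discretized
direction.

Finally, the hypothesis on $Q_1$ implies that each eigenvalue of $\Lambda_i$ is within $o(1)$ of
$a\cdot k$ plus an eigenvalue of $B$. As $\Gamma$ is connected, $\lambda-a\cdot k$ tends uniformly
on $\Gamma$ to a constant, along a subsequence. By evaluating (\ref{affine}) near the $d+1$ chosen
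points, we obtain $c\to a$. Therefore $a^j=0$ in every discretized direction.
\end{proof}

Two features of this proof will be useful. First, Steps 1--4 do not require any direction to be
discretized. With $E^h=E$, they give the familiar fact that if $E$ scatters, then any symmetry of $E$
that vanishes at $u=0$ has an affine eigenvalue on each of the sheets involved. Second, only the
following properties of $Q$ were used.
\begin{itemize}
\item[(P)] The linear symbol $Q_1$ is a rational function of the $z_j$ and the continuous $k_j$. Near
$k_1,\dots,k_n$, it is holomorphic and has the stated limit, and it maps each $W_i$ to itself. For
each solution (\ref{multi2}), the linearized equations have a solution of the form (\ref{Qu}), with
$G_{\{i\}}=0$ and every $G_I$ holomorphic on $D$.
\end{itemize}

Rotations, boosts and dilations are covered by the next result.

\begin{corollary}\label{cor:aff}
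Suppose that $E=0$ scatters, and that a scheme has symmetries $Q^{(0)}+\sum_lx^lQ^{(l)}$. Here the
$Q^{(l)}$, $l\geq1$, are local, vanish at $u=0$, and have linear parts that converge to
$\sum_jM^j_l\,u_{,j}$. Then $M^j_l=0$ for every discretized direction $j$.
\end{corollary}

\begin{proof}
The scheme does not involve $x$ explicitly, so every lattice translate of a symmetry is a symmetry.
By taking differences, we see that each $Q^{(l)}$ with $l\geq1$ is a symmetry. Apply Theorem
\ref{thm:main}.
\end{proof}

By contrast, a compact group that acts on $u$ alone, fixes $u=0$ and preserves the Lagrangian can
always be retained: one averages a discrete Lagrangian over the group. So for a Poincar\'e-invariant
Lagrangian system that scatters and has a compact group of such internal symmetries, the answer to
our question is complete. A fully discrete variational scheme can keep all of the internal
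symmetries, but none of the translations, rotations or boosts.

We now apply Theorem \ref{thm:main} to wave equations in $p=d-1$ space dimensions. Write
$k=(\omega,\kappa)$ and $k^2=\omega^2-\kappa\cdot\kappa$. For three waves $k_1,k_2,k_3$, let
\[
s_1=(k_1+k_2)^2,\qquad s_2=(k_1+k_3)^2,\qquad s_3=(k_2+k_3)^2.
\]
If $p\geq2$, any nonzero $s_1,s_2,s_3$ with sum $4m^2$ arise from a four-wave configuration on the
quadric $k^2=m^2$ that satisfies (A2). To see this, choose orthogonal vectors $P_j$ with $P_j^2=s_j$,
and put
\begin{equation}\label{four}
2k_1=P_1+P_2+P_3,\qquad 2k_2=P_1-P_2-P_3,\qquad 2k_3=-P_1+P_2-P_3.
\end{equation}

\begin{theorem}\label{thm:kg}
Consider the equation $u_{,tt}-\Delta u=F(u)$, where $F$ is analytic and $F(0)=0$.
\begin{itemize}
\item[(a)] If $p\geq2$, there is a scheme that preserves translation in a discretized direction if
and only if $F$ is linear. In that case, the scheme and its symmetry can be chosen to be variational.
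\item[(b)] If $p=1$, $F'(0)\neq0$ and such a scheme exists, then $F(u)/F'(0)$ is one of
\begin{equation}\label{list}
u,\qquad\frac{\sinh\alpha u}{\alpha},\qquad\frac{e^{2\alpha u}-e^{-\alpha u}}{3\alpha},
\end{equation}
where $\alpha$ is a nonzero constant (which may be imaginary in the second case).
\end{itemize}
\end{theorem}

\begin{proof}
Write $F_j=F^{(j)}(0)$. By a complex rescaling of $k$, we may assume that $F_1=m^2$ is $0$ or $1$.
The equation scatters if the last source term, which we denote up to sign by $\mathcal A_n$, is
nonzero at an admissible configuration. Note that $\mathcal A_n$ is $F_{n-1}$ plus terms that involve
only $F_2,\dots,F_{n-2}$.

There are admissible configurations for every $n\geq5$. Take real future-directed vectors
$q_1,\dots,q_{n-2},r_1,r_2$ on the quadric, no two of them parallel, with $\sum q_j=r_1+r_2$. The $n$
vectors $q_j,-r_1,-r_2$ have zero sum. Up to sign, each partial sum in (A1) is either a sum of two or
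more $q_j$, which is off the quadric, or has the form $q_I-r_1=r_2-q_J$, with $I$ and $J$ nonempty. If
the latter were on the quadric, then $r_1$ or $r_2$ would be a sum of future-directed vectors on the
quadric that includes some $q_j$. This is impossible.

(a) If $F$ is nonlinear, let $F_j$ be its first nonzero coefficient with $j\geq2$. If $j\geq3$, then
$\mathcal A_{j+1}=F_j\neq0$. If $j=2$, then
\[
\mathcal A_4=F_3+F_2^2\sum_{l=1}^3\frac1{s_l-m^2},
\]
which is not constant on the configurations (\ref{four}). Either way, the equation scatters. If $F$
is linear, use the standard centred scheme. A centred first difference is skew-adjoint and commutes
with the scheme, so it gives a variational symmetry.

(b) The equations (\ref{list}) have symmetries whose linear parts are a third or fifth derivative
along a light-cone coordinate (Zhiber \& Shabat, 1979). The corresponding eigenvalues are not affine.
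So these equations do not scatter, and $\mathcal A_n=0$ for them for all $n\geq5$. For general $F$,
\[
\mathcal A_5=F_4+F_2F_3\Phi+F_2^3\Psi,\qquad\Phi=\sum_{i<j\leq5}\frac1{(k_i+k_j)^2-1},
\]
where the five vectors are signed to have zero sum and $\Psi$ is independent of $F$. The third
function in (\ref{list}), with $\alpha=1$, has $(F_2,F_3,F_4)=(1,3,5)$. Hence $5+3\Phi+\Psi=0$, and so
\[
\mathcal A_5=F_4-5F_2^3+F_2(F_3-3F_2^2)\,\Phi .
\]
Take $q_1=(1,0)$ and $q_{2},q_3=(\cosh\vartheta,\pm\sinh\vartheta)$. Then $\Phi\to-15/8$ as
$\vartheta\to0$, and $\Phi\to-2$ as $\vartheta\to\infty$. So if the equation does not scatter, either
$F_2=0$ or $F_3=3F_2^2$. In both cases, $F_2$ and $F_3$ agree with those of a function in
(\ref{list}). The conditions $\mathcal A_n=0$, $n\geq5$, determine all remaining coefficients, so $F$
is that function.
\end{proof}

The list (\ref{list}) is the known list of scalar models without particle production; see Gabai
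\textit{et al.}\ (2019). Part (b) shows that, in this class, integrability is necessary for a
variational scheme to conserve momentum in the form (\ref{claw}).

\begin{example}
Consider wave maps into a Riemannian manifold, with $p\geq2$. Use normal coordinates at a point where
the curvature $\mathsf R$ is nonzero. The light cone has multiplicity $N$ and $E_1$ vanishes on it.
There are no quadratic terms, and the cubic term is a nonzero multiple of
$\mathsf R(u,\p_\mu u)\p^\mu u$. Take $v_1=v_2=X$ and $v_3=Y$. The last source term is then a nonzero
multiple of
\[
(2k_1\cdot k_2-k_1\cdot k_3-k_2\cdot k_3)\,\mathsf R(Y,X)X=\tfrac32s_1\,\mathsf R(Y,X)X,
\]
which is nonzero for suitable $X$ and $Y$. So no scheme preserves translation in a discretized
direction, whether or not it respects the isometries of the target. As wave vectors are complex, the
same holds for harmonic maps in three or more dimensions.
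\end{example}

\section{Symmetries that depend on functions}\label{sec:fun}

When there is a gauge symmetry, $\det E_1$ vanishes identically, so Theorem \ref{thm:main} does not
apply directly. The difference version of Noether's Second Theorem bridges the gap, as the next
example shows.

\begin{example}
Consider the Maxwell--Klein--Gordon equations for a potential $A_\mu$ and a scalar $\psi$ with mass
$m\neq0$ and charge $e\neq0$, where $p\geq2$. Take any variational scheme that has local gauge
symmetries converging to the usual ones, with $\delta A_0=\nabla_tg$. Here $\nabla_t$ is the time
derivative or a one-step difference quotient. The scheme of Christiansen \& Halvorsen (2011) is of
this type. We show that it cannot preserve translation in a discretized direction.

Form a reduced system by setting $A_0=0$ and omitting the Euler--Lagrange equation for $A_0$. In the
continuum, its characteristic set consists of the light cone, the mass shell and the plane
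$\omega=0$. Choose a generic configuration (\ref{four}) on the mass shell, so that (A1) holds and
every frequency $\omega_I$ is nonzero. The Noether identity expresses $\nabla_t^\dagger$ of the
omitted equation in terms of the others (Hydon \& Mansfield, 2011). As $\nabla_t^\dagger$ is
invertible at the frequencies $\omega_I$, each solution (\ref{multi2}) of the reduced system solves
the full system.

The reduced continuum system scatters. For let waves 1 and 2 be carried by $\psi$, and wave 3 by
$\psi^*$. A solution of the form (\ref{multi}) could be transformed to the Lorenz gauge, as every
$k_I^2$ is nonzero. In that gauge, the coefficient of $\eps_i\eps_3$ in $A$ is a fixed nonzero multiple
of $e(k_i-k_3)/(k_i+k_3)^2$, for $i=1,2$. The last equation for $\psi$ would then require
\[
e^2\left(\frac{s_1-s_3}{s_2}+\frac{s_1-s_2}{s_3}\right)=0,
\]
which fails for generic $s_j$.

Now let $Q$ be a symmetry of the full scheme that approximates translation along $a$. For each
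solution (\ref{multi2}), solve $\nabla_tg=Q^{A_0}(u)$ for $g$ in the same exponential form, and
subtract the corresponding gauge variation from $Q(u)$. The result solves the linearized reduced
system. We have divided only by the symbol of $\nabla_t$, which is nonzero at every $\omega_I$. The
linear part of $Q^{A_0}$ tends to zero on fields with $A_0=0$. So property (P) holds, and $a$ has no
component in a discretized direction.
\end{example}

We turn to particle relabelling. Let $x=(x^1,\dots,x^p)$ now denote the particle labels, where
$p\geq2$, and let $y=x+\xi(x,t)$ be the particle positions. A barotropic fluid has the Lagrangian
\begin{equation}\label{fluid}
L=\tfrac12|\dot y|^2+fy^1\dot y^2-\mathcal E\big(\det(\p y/\p x)\big),\qquad\mathcal E''(1)>0,
\end{equation}
where the Coriolis parameter $f$ is taken to be zero unless $p=2$. For shallow water, $p=2$ and
$\mathcal E(J)$ is proportional to $1/J$. The unknown is $\xi$, and $\xi=0$ is the state of rest.

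The relabelling symmetries have characteristics $v^jy_{,j}$, where $v(x)$ is any divergence-free
vector field. Constant $v$ gives the translations of label space. When $p=2$, a stream function $g(x)$
gives
\begin{equation}\label{relabel}
Q(g)=y_{,1}\,g_{,2}-y_{,2}\,g_{,1},
\end{equation}
and invariance for all $g$ is equivalent to conservation of the potential vorticity of each particle.

\begin{lemma}\label{lem:fluid}
The Euler--Lagrange equations for {\rm(\ref{fluid})} scatter, at a configuration of four sound waves,
each of multiplicity one.
\end{lemma}

\begin{proof}
First let $f=0$, and scale time so that $\mathcal E''(1)=1$. Up to sign, the linear symbol is
$\omega^2\mathrm{Id}-\kappa\kappa^T$. The characteristic set consists of the plane $\omega=0$ and the
sound cone $k^2=0$, which has multiplicity one away from the plane. Take a configuration
(\ref{four}) on the cone such that every $\omega_I$ and $\kappa_I$ is nonzero. It is admissible.

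Suppose that a solution of the form (\ref{multi}) exists. The two-form $\upd(\dot y\cdot\upd y)$ is
independent of time, so it vanishes, and the flow is irrotational. Changing to Eulerian coordinates
preserves the form (\ref{multi}). So the velocity is $-\nabla\phi$, where $\phi$ also has this form
and its first-order terms are nonzero. Bernoulli's equation and the continuity equation show that
$\phi$ solves the Euler--Lagrange equation for
\[
\mathcal P\big(\phi_{,t}-\tfrac12|\nabla\phi|^2\big),\qquad\mathcal P'(0)=\mathcal P''(0)=1,
\]
where $\mathcal P$ is the pressure as a function of enthalpy. Put $T=\phi_{,t}$ and
$X=\phi_{,t}^2-|\nabla\phi|^2$. Up to a divergence and a constant, this Lagrangian is
\[
\tfrac12X+\big(\tfrac12TX+\tfrac16\beta T^3\big)
+\big(\tfrac18X^2+\tfrac14(\beta+2)T^2X+\tfrac1{24}\gamma T^4\big)+\cdots,
\]
where $\beta=\mathcal P'''(0)-3$ and $\gamma$ is another constant. Normalize the first-order terms to
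$\eps_ie^{k_i\cdot x}$, and let $\omega_4=-\omega_1-\omega_2-\omega_3$. The coefficient of
$\eps_1\eps_2$ in $\phi$ is $-(\omega_1+\omega_2)(s_1+\beta\omega_1\omega_2)/s_1$, and similarly for
the other pairs. The last equation therefore requires the vanishing of
\begin{align*}
\mathcal A=\gamma\,\omega_1\omega_2\omega_3\omega_4+\sum\Big\{\tfrac14s_1^2
&+\tfrac12(\beta+2)s_1(\omega_1\omega_2+\omega_3\omega_4)\\
&-\frac{(\omega_1+\omega_2)^2}{s_1}(s_1+\beta\omega_1\omega_2)(s_1+\beta\omega_3\omega_4)\Big\},
\end{align*}
where the sum is over the three ways of splitting the four waves into pairs.

Evaluate this expression where $\omega_1=\omega_2=-\omega_3=-\omega_4$, so that $s_1=4\omega_1^2$.
As $s_1+s_2+s_3=0$, we obtain
\[
\mathcal A=\tfrac14(s_2^2+s_3^2)+Cs_1^2,
\]
for a constant $C$. This is nonzero for some choice with $s_1s_2s_3\neq0$. A small generic Lorentz
transformation makes every $\omega_I$ and $\kappa_I$ nonzero, while $\mathcal A$ stays nonzero. At
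this configuration, the supposed solution cannot exist.

If $f$ is small, the simple sheets and the resonance manifold vary continuously with $f$. So there is
a nearby admissible configuration at which the last equation still has no solution. Any $f$ can be
made small by rescaling $x$, $t$ and $\xi$ by a common factor.
\end{proof}

\begin{theorem}\label{thm:pv}
Consider any scheme for the Euler--Lagrange equations of {\rm(\ref{fluid})} in which the labels are
discretized and whose equations are invariant under rigid displacements
$\xi\mapsto\xi+\mathrm{const}$. Time may be discrete or continuous.
\begin{itemize}
\item[(a)] The scheme has no symmetries that converge to a nonzero translation of label space.
\item[(b)] If $p=2$ and the scheme is variational, it has no families of symmetries
\[
Q^h(g)=\sum_JQ^h_J\,S^Jg\qquad(\text{a finite sum, with each }Q^h_J\text{ local}),
\]
depending on an arbitrary time-independent lattice function $g$, that converge to
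{\rm(\ref{relabel})}.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The characteristic of a label translation is $a+a^j\xi_{,j}$. Subtract the rigid displacement
$Q^h(0)$, and apply Lemma \ref{lem:fluid} and Theorem \ref{thm:main}.

(b) Take $g$ to be the second label $x^2$. Then $Q^h(x^2)=x^2Q^h(1)+\widehat Q$, where $\widehat Q$ is
local and its linear part converges to $\xi_{,1}$. After subtracting a rigid displacement, we may
assume that $\widehat Q(0)=0$. We show that the symmetry $Q^h(1)$ makes no contribution on the
solutions (\ref{multi2}).

First, $Q^h(1)$ vanishes at $\xi=0$. For let $M(\kappa)=E^h_1(0,\kappa)$, and write
$Q^h(e^{\kappa\cdot x})|_{\xi=0}=r(\kappa)e^{\kappa\cdot x}$, so that $M(\kappa)r(\kappa)=0$. We have
$M(0)=0$ by invariance under displacements, and $M(-\kappa)^T=M(\kappa)$ because the scheme is
variational. Suppose that $r(0)\neq0$. The linear term of $M$ is a skew $2\times2$ matrix that
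annihilates $r(0)$, so it is zero. Then the quadratic term of $M$ annihilates $r(0)$ for all $\kappa$.
This is impossible for small $h$, because the quadratic term converges to a nonzero multiple of
$\kappa\kappa^T$.

So $Q^h(1)$ acts on a sound wave $ve^{k\cdot x}$ of the scheme as multiplication by some $\mu(k)$.
Apply the linear part of $Q^h(x^2)$ to this wave. The result solves the linear equations, so
\[
\mu\,\frac{\p E^h_1}{\p\kappa_2}\,v+E^h_1\widehat Q_1v=0.
\]
Pairing with a left null vector of $E^h_1$ shows that the product of $\mu$ and the
$\kappa_2$-component of the normal to the sheet is zero. That component does not vanish identically,
so $\mu=0$ on all four sheets. Hence $\widehat Q_1$ maps each $W_i$ to itself.

By (\ref{ward}), applied to $Q^h(1)$ with every $\Lambda_i=0$, this symmetry vanishes on each solution
(\ref{multi2}). Therefore $\widehat Q(u)$ solves the linearized equations there. So $\widehat Q$ has
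property (P), and the proof of Theorem \ref{thm:main} gives a contradiction.
\end{proof}

Suppose that a discrete relabelling symmetry is formulated as in Hydon \& Mansfield (2011), with
difference constraints on $v$ that are satisfied by constants. Then part (a) rules it out in every
dimension $p\geq2$; not even its constant members survive. Part (b) covers conservation of potential
vorticity at each lattice point. A law $\nabla_tq^h=-(Q^h)^\dagger E^h$ makes $Q^h(g)$ a variational
symmetry for every time-independent $g$, by summation by parts. So no such law can have a
characteristic that approximates (\ref{relabel}).

\section{Conclusion}

Noether's theorems carry over from differential to difference equations, but the symmetries to which
they are most often applied do not. One nonzero scattering amplitude prevents every finite difference
scheme on a uniform grid from retaining translations in the discretized directions. With them go
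rotations, boosts and particle relabelling.

The hypotheses show where exact conservation must be sought. One can give up the variational
structure, so that conservation laws are no longer tied to symmetries. One can use an infinite
stencil, as spectral methods do. Or one can let the grid points be unknowns, as in Kane, Marsden \&
Ortiz (1999); then the obstruction concerns the labels of those points, as it does for fluids. We have
not proved a general converse. It remains to determine which of the systems that do not scatter have
schemes like that of Ablowitz and Ladik.

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ablowitz, M. J. \& Ladik, J. F. 1976 Nonlinear differential-difference equations and Fourier
analysis. \textit{J. Math. Phys.} \textbf{17}, 1011--1018.
\item Bergner, G. 2010 Complete supersymmetry on the lattice and a no-go theorem. \textit{J. High
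Energy Phys.} \textbf{01}, 024.
\item Chirka, E. M. 1989 \textit{Complex analytic sets}. Dordrecht: Kluwer.
\item Christiansen, S. H. \& Halvorsen, T. G. 2011 Discretizing the Maxwell--Klein--Gordon equation by
the lattice gauge theory formalism. \textit{IMA J. Numer. Anal.} \textbf{31}, 1--24.
\item Coleman, S. \& Mandula, J. 1967 All possible symmetries of the $S$ matrix. \textit{Phys. Rev.}
\textbf{159}, 1251--1256.
\item Dixon, M. \& Ringler, T. 2008 Conservative properties of the variational free-Lagrange method
for shallow water. arXiv:0802.0527.
\item Dmitriev, S. V., Kevrekidis, P. G. \& Yoshikawa, N. 2006 Standard nearest-neighbour
discretizations of Klein--Gordon models cannot preserve both energy and linear momentum.
\textit{J. Phys. A} \textbf{39}, 7217--7226.
\item Dorodnitsyn, V. 2001 Noether-type theorems for difference equations. \textit{Appl. Numer. Math.}
\textbf{39}, 307--321.
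\item Gabai, B., Maz\'a\v c, D., Shieber, A., Vieira, P. \& Zhou, Y. 2019 No particle production in
two dimensions: recursion relations and multi-Regge limit. \textit{J. High Energy Phys.} \textbf{02},
094.
\item Ge, Z. \& Marsden, J. E. 1988 Lie--Poisson Hamilton--Jacobi theory and Lie--Poisson integrators.
\textit{Phys. Lett. A} \textbf{133}, 134--139.
\item Hydon, P. E. \& Mansfield, E. L. 2011 Extensions of Noether's Second Theorem: from continuous to
discrete systems. \textit{Proc. R. Soc. A} \textbf{467}, 3206--3221.
\item Kane, C., Marsden, J. E. \& Ortiz, M. 1999 Symplectic-energy-momentum preserving variational
integrators. \textit{J. Math. Phys.} \textbf{40}, 3353--3371.
\item Kato, M., Sakamoto, M. \& So, H. 2008 Taming the Leibniz rule on the lattice. \textit{J. High
Energy Phys.} \textbf{05}, 057.
\item Mansfield, E. L. 2023 On discrete analogues of potential vorticity for variational shallow water
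systems. arXiv:2304.10913.
\item Olver, P. J. 1993 \textit{Applications of Lie groups to differential equations}, 2nd edn. New
York: Springer.
\item Parke, S. 1980 Absence of particle production and factorization of the $S$-matrix in $1+1$
dimensional models. \textit{Nucl. Phys. B} \textbf{174}, 166--182.
\item Rosly, A. A. \& Selivanov, K. G. 1997 On amplitudes in self-dual sector of Yang--Mills theory.
\textit{Phys. Lett. B} \textbf{399}, 135--140.
\item Salmon, R. 1983 Practical use of Hamilton's principle. \textit{J. Fluid Mech.} \textbf{132},
431--444.
\item Spohn, H. 2006 Collisional invariants for the phonon Boltzmann equation. \textit{J. Stat. Phys.}
\textbf{124}, 1131--1135.
\item Zakharov, V. E. \& Schulman, E. I. 1988 On additional motion invariants of classical Hamiltonian
wave systems. \textit{Physica D} \textbf{29}, 283--320.
\item Zhiber, A. V. \& Shabat, A. B. 1979 Klein--Gordon equations with a nontrivial group.
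\textit{Sov. Phys. Dokl.} \textbf{24}, 607--609.
\end{list}

\end{document}
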